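\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.25in, left=1.2in, right=1.2in, bottom=1.5in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm1}{Theorem 1}

\DeclareMathOperator{\cl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\GLD}{\mathcal{G}_{LD}^{\epsilon,s}}

\title{A Short Proof of the Convergence of the Lawrence-Doniach Energy with Magnetic Fields near $H_{c_1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Peng's Gamma-convergence theorem for the Lawrence-Doniach energy of a weakly coupled layered superconductor in a perpendicular field of order $|\ln\eps|$. Compactness of the Jacobians and the sharp lower bound are obtained without vortex balls, from Plancherel's theorem and the inequality $|d|\le d^2$ for winding numbers. The upper bound is obtained by placing the vortices independently at random and computing a variance.
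\end{abstract}

\section{Introduction}

The subject of this paper is the model of Lawrence and Doniach \cite{LD} for layered superconductors such as the cuprates. In this model each layer carries its own two-dimensional Ginzburg-Landau order parameter, and the layers interact through Josephson coupling and through a common magnetic field. Peng \cite{Pe} found the $\Gamma$-limit of the energy when the applied field is comparable to the first critical field $H_{c_1}$ and the coupling is weak. Our purpose is to prove that theorem by a simpler method, which uses no result from the theory of Ginzburg-Landau vortices.

\subsection{The energy functional}

Fix $L,\lambda>0$ and a smooth, bounded, simply connected domain $\Omega\subset\R^2$. Put $D=\Omega\times(0,L)$ and $s=L/N$, where $N$ is a positive integer. The layers are the sets $\Omega\times\{ns\}$, $0\le n\le N$. For order parameters $u_n\in H^1(\Omega;\C)$ and a magnetic potential $\vec A=(A^1,A^2,A^3)$, the energy in the applied field $h_{ex}\vec e_3$ is
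\begin{equation}\label{LD}
\begin{split}
\GLD(\{u_n\},\vec A)&=s\sum_{n=0}^N\int_\Omega\left[\frac12|\hat\nabla u_n-\imath\hat A_nu_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2}\right]d\hat x\\
&+s\sum_{n=0}^{N-1}\int_\Omega\frac{1}{2\lambda^2s^2}\left|u_{n+1}-u_ne^{\imath\int_{ns}^{(n+1)s}A^3dx_3}\right|^2d\hat x\\
&+\frac12\int_{\R^3}|\nabla\times\vec A-h_{ex}\vec e_3|^2dx.
\end{split}
\end{equation}
Hats indicate horizontal components: $\hat x=(x_1,x_2)$, $\hat\nabla=(\partial_1,\partial_2)$ and $\hat A=(A^1,A^2)$. The field $\hat A_n$ is the trace of $\hat A$ at height $ns$. We write $\hat x^\perp=(-x_2,x_1)$, and $\cl v=\partial_1v^2-\partial_2v^1$ for $\R^2$-valued fields on $\Omega$ or on $D$.

Let $\check H^1$ be the completion of $C_c^\infty(\R^3;\R^3)$ in the norm $\|\nabla\vec B\|_{L^2(\R^3)}$. By Sobolev's inequality it embeds in $L^6(\R^3;\R^3)$, so restriction to $D$ maps it continuously into $H^1(D;\R^3)$. Integration by parts gives
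\begin{equation}\label{divcurl}
\|\vec B\|_{\check H^1}^2=\int_{\R^3}\left(|\nabla\cdot\vec B|^2+|\nabla\times\vec B|^2\right)dx.
\end{equation}
Fix a smooth field $\vec a$ on $\R^3$ with $\nabla\cdot\vec a=0$ and $\nabla\times\vec a=\vec e_3$, and a number $h_0\in[0,\infty)$. As in \cite{BK,Pe}, we work in the Coulomb gauge, that is, in the spaces
\[
K=\{\vec A\in h_{ex}\vec a+\check H^1:\nabla\cdot\vec A=0\},\qquad K_0=\{\vec A\in h_0\vec a+\check H^1:\nabla\cdot\vec A=0\}.
\]

For the Ginzburg-Landau model, the regime $h_{ex}\sim|\ln\eps|$ was analyzed by Sandier-Serfaty \cite{SS1} and Jerrard-Soner \cite{JS} in two dimensions, and by Baldo et al.\ \cite{BJOS} in three. For the energy \eqref{LD}, Alama et al.\ \cite{ABS} treated periodic configurations, and Bauman-Peng \cite{BP} treated the fields $|\ln\eps|\ll h_{ex}\ll\eps^{-2}$. The limit found in \cite{Pe} was later used by Contreras-Peng \cite{CP} to determine $H_{c_1}$ to leading order.

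\subsection{Statement of the main result}

For $u\in H^1(\Omega;\C)$, the current, the normalized current and the Jacobian are
\[
j(u)=\operatorname{Im}(\bar u\hat\nabla u),\qquad p(u)=\frac{j(u)}{|u|},\qquad J(u)=\frac12\cl j(u)=\det\hat\nabla u,
\]
with $p(u)=0$ where $u=0$. Given functions $f_0,\dots,f_{N-1}$ on $\Omega$, let $[f_n]$ denote the function on $D$ that equals $f_n(\hat x)$ for $ns\le x_3<(n+1)s$. Let $V$ be the space of those $v\in L^2(D;\R^2)$ for which $\cl v$ is a finite Radon measure on $D$. The limiting energy is
\[
\mathcal G_{h_0}(v,\vec A)=\frac12\left[\|v-\hat A\|_{L^2(D)}^2+|\cl v|(D)+\|\nabla\times\vec A-h_0\vec e_3\|_{L^2(\R^3)}^2\right].
\]
Throughout, $\ell=|\ln\eps|$. Limits are taken along a sequence $(\eps,s)\to(0,0)$, and a superscript $\eps$ indicates possible dependence on both parameters.

\begin{thm1}[Peng \cite{Pe}]
Suppose that $h_{ex}/\ell\to h_0$ and
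\begin{equation}\label{h}
s\ell\to\infty.
\end{equation}

\noindent\emph{(Compactness and lower bound)} Let $(\{u_n^\eps\},\vec A^\eps)\in[H^1(\Omega;\C)]^{N+1}\times K$ satisfy $\GLD(\{u_n^\eps\},\vec A^\eps)\le C_0\ell^2$ with a fixed constant $C_0$. Then there are $v\in V$ and $\vec A\in K_0$ such that, along a subsequence,
\begin{gather}
\frac{[p(u_n^\eps)]}{\ell}\rightharpoonup v\ \text{ in }L^2(D;\R^2),\qquad\frac{[j(u_n^\eps)]}{\ell}\rightharpoonup v\ \text{ in }L^{4/3}(D;\R^2),\label{cj}\\
\frac{[J(u_n^\eps)]}{\ell}\to w:=\frac12\cl v\ \text{ in the norm of }(C_c^{0,\alpha}(D))^*\text{ for all }0<\alpha\le1,\label{cJ}\\
\frac{\vec A^\eps-h_{ex}\vec a}{\ell}\rightharpoonup\vec A-h_0\vec a\ \text{ in }\check H^1,\label{cA}
\end{gather}
and
\begin{equation}\label{lower}
\liminf\ell^{-2}\GLD(\{u_n^\eps\},\vec A^\eps)\ge\mathcal G_{h_0}(v,\vec A).
\end{equation}

\noindent\emph{(Upper bound)} For every $(v,\vec A)\in V\times K_0$ there are $(\{u_n^\eps\},\vec A^\eps)\in[H^1(\Omega;\C)]^{N+1}\times K$, with $\vec A^\eps$ independent of $s$, that satisfy \eqref{cj}--\eqref{cA} and
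\begin{equation}\label{upper}
\limsup\ell^{-2}\GLD(\{u_n^\eps\},\vec A^\eps)\le\mathcal G_{h_0}(v,\vec A).
\end{equation}
\end{thm1}

Both parts reduce to a statement about the fields $v^\eps=[p(u_n^\eps)]/\ell$. If $v^\eps\rightharpoonup v$, then the defect $\|v^\eps-v\|_{L^2(D)}^2$ is asymptotically at least $|\cl v|(D)$, and this value can be attained.

The lower bound in \cite{Pe} rests on a covering theorem from \cite{SS2}, which combines the vortex ball construction of Jerrard \cite{J} and Sandier \cite{S} with a Jacobian estimate of the type introduced in \cite{JS1}. Instead of selecting balls, we integrate the squared circulation of $p(u)$ over \emph{all} circles. Plancherel's theorem bounds the result by the kinetic energy, with the sharp constant (Lemma \ref{plancherel}). Since a circulation is nearly an integer, its square controls its absolute value, and hence a local average of the Jacobian (Lemma \ref{circle}). These inequalities hold for every $u$, whatever its energy, so they can simply be summed over the layers. They do not locate the vortices, but Theorem 1 does not require this.

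The upper bound in \cite{Pe} follows \cite{SS1,JS}. Well separated vortices are placed in the cells of a grid, and their interaction is estimated by elliptic theory and mollification at two scales. We draw the vortices independently, with density proportional to $|\cl v|$. The defect is then the variance of a sum of independent terms. The interactions drop out, and the self-energies add up to $|\cl v|(D)$.

Several of our ingredients are borrowed. Lemma \ref{plancherel} is a planar form of the Fefferman-de la Llave decomposition of the Coulomb energy over balls \cite{FL,HS}. The inequality $|d|\le d^2$ and the estimate of $|u|$ on a circle are also the starting point of \cite{J}. Averaging over translations appears in \cite{ABO}, and the selection of a good scale in a decomposition of the energy appears in \cite{CGM}. The sampling argument is Maurey's empirical method \cite{Pi}; independent sampling is also familiar from the study of Coulomb gases. The smoothing in the appendix is a standard device for vector fields (see \cite{EG}). The magnetic potential of the recovery sequence, and the handling of traces and of the Josephson term, are essentially those of \cite{Pe}. We are not aware of an earlier derivation of the Jacobian estimate from Lemmas \ref{plancherel} and \ref{circle}. The references are given for credit only, as the proofs below use nothing beyond textbook analysis.

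\subsection{Outline of the paper}

Section 2 contains notation and two elementary facts. Compactness and the lower bound are proved in Section 3. Sections 4 and 5 define the recovery sequence, and Section 6 computes its energy. The appendix deals with smooth approximation in $V$.

\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(D)$. Constants $C$ do not depend on $\eps$, $s$ or $n$, and $\eps$ is always assumed small. Set
\[
e_\eps(u)=\frac12|\hat\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2},\qquad E_\eps(u)=\int_\Omega e_\eps(u)\,d\hat x.
\]
We have $\hat\nabla u=\frac{u}{|u|}(\hat\nabla|u|+\imath p(u))$ a.e.\ on $\{u\ne0\}$, while $\hat\nabla u$ and $\hat\nabla|u|$ vanish a.e.\ on $\{u=0\}$. Hence, for every real vector field $B$,
\begin{equation}\label{polar}
|\hat\nabla u-\imath Bu|^2=\big|\hat\nabla|u|\big|^2+\big|p(u)-|u|B\big|^2\quad\text{a.e.\ in }\Omega.
\end{equation}
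With a configuration $(\{u_n^\eps\},\vec A^\eps)$ we associate
\[
v^\eps=\frac{[p(u_n^\eps)]}{\ell},\qquad\rho^\eps=[\,|u_n^\eps|\,],\qquad b^\eps=\frac{\rho^\eps[\hat A_n^\eps]}{\ell},\qquad W^\eps=s\sum_{n=0}^{N-1}E_\eps(|u_n^\eps|).
\]
Since $(\rho-1)^4\le(1-\rho^2)^2$ for $\rho\ge0$,
\begin{equation}\label{rho}
\|\rho^\eps-1\|_4^4\le4\eps^2W^\eps.
\end{equation}

\begin{lemma}\label{trace}
If $W^\eps\le C\ell^2$ and $\vec A^\eps/\ell\rightharpoonup\vec A$ in $H^1(D;\R^3)$, then $b^\eps\to\hat A$ in $L^2(D;\R^2)$, and $\|\hat A_n^\eps\|_{L^4(\Omega)}\le C\ell$ for $0\le n\le N$.
\end{lemma}

\begin{proof}
Let $f\in H^1(D;\R^2)$ have trace $f_n$ at height $ns$. The fundamental theorem of calculus in $x_3$ and the embedding $H^1(D)\subset L^6(D)$ give, first for smooth $f$ and then by density,
\[
\|[f_n]-f\|_2\le s\|\partial_3f\|_2,\qquad\int_\Omega|f_n|^4d\hat x\le\int_D\left(\frac{|f|^4}{L}+4|f|^3|\partial_3f|\right)dx\le C\|f\|_{H^1(D)}^4.
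\]
Take $f=\hat A^\eps/\ell$. The $L^4$ bound follows, and by \eqref{rho} and Rellich's theorem,
\[
\|b^\eps-\hat A\|_2\le\|\rho^\eps-1\|_4\|[f_n]\|_4+\|[f_n]-f\|_2+\|f-\hat A\|_2\to0.\qedhere
\]
\end{proof}

The second fact is used only for the upper bound, and is proved in the appendix.

\begin{proposition}\label{density}
For every $v\in V$ there are $v_k\in C^\infty(\overline D;\R^2)$ with $\|v_k-v\|_2\to0$ and $\|\cl v_k\|_1\le|\cl v|(D)$.
\end{proposition}

\section{Compactness and lower bound}

By \eqref{polar}, the energy is a sum of four nonnegative terms,
\begin{equation}\label{splitting}
\GLD(\{u_n^\eps\},\vec A^\eps)=\frac{\ell^2}{2}\|v^\eps-b^\eps\|_2^2+\frac12\|\nabla\times\vec A^\eps-h_{ex}\vec e_3\|_{L^2(\R^3)}^2+W^\eps+T^\eps,
\end{equation}
where $T^\eps$ consists of the Josephson term (the second line of \eqref{LD}) and the energy of the top layer $n=N$. If $v^\eps\rightharpoonup v$ and $b^\eps\to\hat A$ in $L^2$, then expanding the square gives
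\begin{equation}\label{defect}
\|v^\eps-b^\eps\|_2^2=\|v-\hat A\|_2^2+\|v^\eps-v\|_2^2+o(1).
\end{equation}

\subsection{The Jacobian estimate}

The next theorem bounds the defect $\|v^\eps-v\|_2^2$ from below. It involves neither the magnetic potential nor the hypothesis \eqref{h}.

\begin{theorem}\label{jacobian}
Suppose that $W^\eps\le C\ell^2$ and $v^\eps\rightharpoonup v$ in $L^2(D;\R^2)$. Then $v\in V$, \eqref{cj} and \eqref{cJ} hold, and
\begin{equation}\label{deflow}
\liminf\|v^\eps-v\|_2^2\ge|\cl v|(D).
\end{equation}
\end{theorem}

We need two lemmas in the plane. For $F\in L^2(\R^2;\R^2)$ and $r>0$, define the circulation
\[
\Ci_rF(\hat x)=\frac1{2\pi}\int_{\partial B_r(\hat x)}F\cdot\tau=\frac r{2\pi}\int_0^{2\pi}F(\hat x+r\nu_\theta)\cdot\nu_\theta^\perp\,d\theta,\qquad\nu_\theta=(\cos\theta,\sin\theta).
\]
This is a convolution with a finite measure, so it is defined for a.e.\ $\hat x$ and belongs to $L^2(\R^2)$.

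\begin{lemma}\label{plancherel}
For every $F\in L^2(\R^2;\R^2)$,
\[
\int_0^\infty\|\Ci_rF\|_{L^2(\R^2)}^2\,\frac{dr}{r^3}\le\frac12\|F\|_{L^2(\R^2)}^2.
\]
\end{lemma}

\begin{proof}
Let $\mathsf J_0,\mathsf J_1$ be the Bessel functions of the first kind. Recall that
\[
\frac1{2\pi}\int_0^{2\pi}e^{\imath t\cos\theta}\cos\theta\,d\theta=\imath\mathsf J_1(t),\qquad\int_0^{2\pi}e^{\imath t\cos\theta}\sin\theta\,d\theta=0.
\]
Take the Fourier transform $\mathcal F$, and measure $\theta$ from the direction of the frequency $\zeta$. This gives
\[
\mathcal F(\Ci_rF)(\zeta)=\imath r\,\mathsf J_1(r|\zeta|)\,\frac{\zeta^\perp}{|\zeta|}\cdot\mathcal FF(\zeta).
\]
By Plancherel's theorem and the substitution $t=r|\zeta|$, it suffices to show that $\int_0^\infty\mathsf J_1(t)^2\,dt/t\le\frac12$. The identities $\mathsf J_0'=-\mathsf J_1$ and $\mathsf J_1'=\mathsf J_0-\mathsf J_1/t$ give $\mathsf J_1^2/t=-\frac12(\mathsf J_0^2+\mathsf J_1^2)'$. The bound follows because $\mathsf J_0(0)=1$ and $\mathsf J_1(0)=0$.
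\end{proof}

Let $\Omega^r=\{\hat x\in\Omega:\dist(\hat x,\partial\Omega)>r\}$, and let $S_rf(\hat x)$ be the mean value of $f$ on $B_r(\hat x)$. We extend $j(u)$, $p(u)$ and $J(u)$ by zero outside $\Omega$.

\begin{lemma}\label{circle}
There is an absolute constant $C$ such that, for all $u\in H^1(\Omega;\C)$ and $r\ge\eps$,
\[
\int_{\Omega^r}|S_rJ(u)|\,d\hat x\le\frac1{r^2}\|\Ci_rp(u)\|_{L^2(\R^2)}^2+C\frac\eps rE_\eps(u).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem,
\begin{equation}\label{fubini}
\int_{\Omega^r}\Big(\int_{\partial B_r(\hat x)}g\Big)d\hat x\le2\pi r\int_\Omega g\quad\text{for all }g\ge0.
\end{equation}
Approximate $u$ in $H^1(\Omega)$ by smooth maps, with summable errors. By \eqref{fubini}, for a.e.\ $\hat x\in\Omega^r$ these maps also converge in $H^1$ of the circle $\gamma=\partial B_r(\hat x)$. Fix such a point. Then $u\in H^1(\gamma)$ with derivative $\hat\nabla u\cdot\tau$, and Stokes' formula gives $r^2S_rJ(u)(\hat x)=\Ci_rj(u)(\hat x)$. Put
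\[
\rho=|u|,\qquad c=\Ci_rp(u)(\hat x),\qquad\eta=\eps\int_\gamma e_\eps(u).
\]
Young's inequality yields
\begin{equation}\label{young}
\int_\gamma|1-\rho||\hat\nabla u|\le\int_\gamma|1-\rho^2||\hat\nabla u|\le\sqrt2\,\eta.
\end{equation}
As $j(u)=\rho\,p(u)$ and $|p(u)|\le|\hat\nabla u|$, it follows that $r^2|S_rJ(u)(\hat x)|\le|c|+C\eta$.

We claim that $\dist(c,\mathbb Z)\le C\eta$. If $\rho\ge\frac12$ on $\gamma$, then the winding number $d=\frac1{2\pi}\int_\gamma\rho^{-1}p(u)\cdot\tau$ is an integer, and $|c-d|\le C\eta$ by \eqref{young}. If $\rho\le\frac34$ on $\gamma$, then the potential term and $r\ge\eps$ give $\eta\ge\frac\pi2(\frac7{16})^2$. In the remaining case $\rho$ takes every value of $[\frac12,\frac34]$ on $\gamma$, and \eqref{young} gives $\sqrt2\,\eta\ge\int_{1/2}^{3/4}(1-t^2)\,dt$. In the last two cases the claim holds because $\dist(c,\mathbb Z)\le\frac12$.

Every real number $c$ satisfies $|c|\le c^2+\dist(c,\mathbb Z)$. This is clear if $|c|\ge1$, and otherwise $|c|(1-|c|)\le\min\{|c|,1-|c|\}$. Therefore
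\[
r^2|S_rJ(u)(\hat x)|\le c^2+C\eta.
\]
Integrate over $\Omega^r$, use \eqref{fubini} with $g=e_\eps(u)$, and divide by $r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobian}]
\textit{Step 1. The currents.} We have $[j(u_n^\eps)]/\ell=\rho^\eps v^\eps$, and $\|(\rho^\eps-1)v^\eps\|_{4/3}\to0$ by \eqref{rho} and H\"older's inequality. This proves \eqref{cj}. Taking the curl, we see that $w^\eps:=[J(u_n^\eps)]/\ell$ tends to $w=\frac12\cl v$ in distributions. Also, by $|J(u)|\le\frac12|\hat\nabla u|^2$ and \eqref{polar},
\begin{equation}\label{crude}
\ell\|w^\eps\|_1\le s\sum_{n=0}^{N-1}E_\eps(u_n^\eps)=\frac{\ell^2}2\|v^\eps\|_2^2+W^\eps\le C\ell^2.
\end{equation}

\textit{Step 2. Choice of a radius.} Extend functions on $D$ by zero to the slab $\Sigma=\R^2\times(0,L)$, and let $\Ci_r$ and $S_r$ act in the variable $\hat x$. Set
\[
R=e^{-\sqrt\ell},\qquad Q_R(F)=\int_0^R\|\Ci_rF\|_{L^2(\Sigma)}^2\,\frac{dr}{r^3}.
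\]
Lemma \ref{plancherel}, integrated in $x_3$, gives $Q_R(v^\eps-v)\le\frac12\|v^\eps-v\|_2^2\le C$. It also gives $Q_R(v)\to0$, since $v$ is fixed and $R\to0$. As $Q_R^{1/2}$ is a seminorm,
\[
Q_R(v^\eps)\le\frac12\|v^\eps-v\|_2^2+o(1).
\]
The interval $[\eps/R,R]$ has measure $\ell-2\sqrt\ell$ with respect to $dr/r$. It therefore contains a radius $r=r^\eps$ for which
\[
\frac1{r^2}\|\Ci_rv^\eps\|_{L^2(\Sigma)}^2\le\frac{Q_R(v^\eps)}{\ell-2\sqrt\ell}.
\]
With this radius define $\mu^\eps=\chi_{\Omega^r}S_rw^\eps$, where $\chi$ denotes a characteristic function. Sum Lemma \ref{circle} over the layers, and use \eqref{crude} and $\eps/r\le R$, to obtain
\begin{equation}\label{mass}
\|\mu^\eps\|_1\le\frac{\ell}{r^2}\|\Ci_rv^\eps\|_{L^2(\Sigma)}^2+CR\ell\le\frac12\|v^\eps-v\|_2^2+o(1).
\end{equation}

\textit{Step 3. The Jacobians.} Let $\varphi\in C_c^{0,\alpha}(D)$ have norm at most $1$. Then $|\varphi-S_r\varphi|\le r^\alpha$ everywhere, and $|\varphi|\le r^\alpha$ where $\hat x\notin\Omega^r$. Since the kernel of $S_r$ is symmetric, \eqref{crude} gives
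\begin{equation}\label{close}
\left|\int_D\varphi\,(w^\eps-\mu^\eps)\,dx\right|=\left|\int_D\big(\varphi-S_r(\chi_{\Omega^r}\varphi)\big)w^\eps\,dx\right|\le2r^\alpha\|w^\eps\|_1\le CR^\alpha\ell\to0.
\end{equation}
Hence $\mu^\eps\to w$ in distributions. By \eqref{mass}, $\mu^\eps$ is bounded in $L^1(D)$. So $w$ is a finite measure, $\mu^\eps\to w$ weakly-$*$ in $C_0(D)^*$, and $|w|(D)\le\liminf\|\mu^\eps\|_1$. Together with \eqref{mass}, this proves \eqref{deflow}.

Finally, the unit ball of $C_c^{0,\alpha}(D)$ is relatively compact in $C_0(D)$ by the Arzel\`a-Ascoli theorem. Thus $\mu^\eps\to w$ uniformly on that ball, and \eqref{cJ} follows from \eqref{close}.
\end{proof}

\subsection{Proof of the lower bound in Theorem 1}

\begin{proof}[Proof of \eqref{cj}--\eqref{lower}]
Each term of \eqref{splitting} is at most $C_0\ell^2$. By \eqref{divcurl}, the divergence-free fields $(\vec A^\eps-h_{ex}\vec a)/\ell$ are bounded in $\check H^1$. So \eqref{cA} holds along a subsequence, for some $\vec A\in K_0$. Then $\vec A^\eps/\ell\rightharpoonup\vec A$ in $H^1(D;\R^3)$, and Lemma \ref{trace} gives $b^\eps\to\hat A$ in $L^2$.

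Since $\|v^\eps-b^\eps\|_2^2\le2C_0$, a further subsequence satisfies $v^\eps\rightharpoonup v$ in $L^2$. Theorem \ref{jacobian} yields $v\in V$, \eqref{cj} and \eqref{cJ}. By \eqref{defect} and \eqref{deflow},
\[
\liminf\|v^\eps-b^\eps\|_2^2\ge\|v-\hat A\|_2^2+|\cl v|(D).
\]
Now divide \eqref{splitting} by $\ell^2$, discard $W^\eps$ and $T^\eps$, and apply \eqref{cA} and weak lower semicontinuity to the magnetic term. This gives \eqref{lower}.
\end{proof}

\section{Construction of the order parameters}

We now show that \eqref{deflow} is sharp. The hypothesis \eqref{h} is not needed here either.

\begin{theorem}\label{recovery}
For every $v\in V$ there are $u_0^\eps,\dots,u_{N-1}^\eps\in H^1(\Omega;\C)$ with $|u_n^\eps|\le1$ such that
\[
W^\eps\le C\ell,\qquad v^\eps\rightharpoonup v\ \text{ in }L^2(D;\R^2),\qquad\limsup\|v^\eps-v\|_2^2\le|\cl v|(D).
\]
\end{theorem}

\subsection{Random vortices on one layer}

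To control the defect and the weak convergence at the same time, we equip $L^2(\Omega;\R^2)$ with the Hilbert norm given by
\[
\|F\|_*^2=\|F\|_{L^2(\Omega)}^2+\sqrt\ell\,\|F\|_{H^{-2}(\Omega)}^2.
\]

\begin{lemma}\label{layer}
Let $f\in C^\infty(\overline\Omega;\R^2)$ and $m=\|\cl f\|_{L^1(\Omega)}$. There exist $u\in H^1(\Omega;\C)$ and $F,G\in L^2(\Omega;\R^2)$ such that
\begin{gather}
\|G-f\|_{L^2(\Omega)}\le\eps\|\cl f\|_{L^2(\Omega)},\qquad\|F-G\|_*^2\le(1+C\ell^{-1/2})\,m,\label{FG}\\
|u|\le1,\qquad p(u)=\ell|u|F,\qquad E_\eps(|u|)\le C(\ell m+1),\label{uF}
\end{gather}
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
\textit{Step 1. The mean field.} Let $\omega$ equal $\cl f$ in $\Omega$ and $0$ elsewhere. The field $\xi(\hat x)=\hat x^\perp/|\hat x|^2$ is the gradient of the polar angle, and $\cl\xi=2\pi\delta_0$. Thus $f-\frac1{2\pi}\xi*\omega$ is bounded and curl-free in the simply connected domain $\Omega$, and so equals $\hat\nabla g$ for some real $g\in H^1(\Omega)$. Define
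\[
\xi_\eps=\xi\,\chi_{\{|\hat x|>\eps\}},\qquad G=\hat\nabla g+\frac1{2\pi}\xi_\eps*\omega.
\]
Since $\|\xi-\xi_\eps\|_{L^1(\R^2)}=2\pi\eps$, Young's convolution inequality gives the first bound in \eqref{FG}.

For $y\in\Omega$ we have $\|\xi_\eps(\cdot-y)\|_{L^2(\Omega)}^2\le2\pi\ln(\operatorname{diam}\Omega/\eps)$ and $\|\xi_\eps(\cdot-y)\|_{L^1(\Omega)}\le C$. Moreover $L^1(\Omega)$ embeds in $H^{-2}(\Omega)$, because $H_0^2(\Omega)$ embeds in $L^\infty(\Omega)$. Hence
\begin{equation}\label{self}
\|\xi_\eps(\cdot-y)\|_*^2\le2\pi\ell+C\sqrt\ell.
\end{equation}

\textit{Step 2. Sampling.} Let $M=\lfloor\ell m/2\pi\rfloor+1$ and $q=\ell m/(2\pi M)\in[0,1)$. Draw independent pairs $(y_i,d_i)\in\Omega\times\{-1,0,1\}$, $1\le i\le M$, as follows. With probability $q$, choose $y_i$ with density $|\omega|/m$ and let $d_i=\operatorname{sgn}\omega(y_i)$. Otherwise let $d_i=0$, and let $y_i$ be a fixed point of $\Omega$. Set
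\[
X_i=d_i\,\xi_\eps(\cdot-y_i),\qquad F=\hat\nabla g+\frac1\ell\sum_{i=1}^MX_i.
\]
Then $\mathbb EX_i=\frac{\ell}{2\pi M}\xi_\eps*\omega$, so that $\mathbb EF=G$. Variances of independent vectors in a Hilbert space add, and so by \eqref{self},
\[
\mathbb E\|F-G\|_*^2=\frac1{\ell^2}\sum_{i=1}^M\left(\mathbb E\|X_i\|_*^2-\|\mathbb EX_i\|_*^2\right)\le\frac{Mq}{\ell^2}\big(2\pi\ell+C\sqrt\ell\big)\le(1+C\ell^{-1/2})\,m.
\]
Fix an outcome for which $\|F-G\|_*^2$ is at most its expectation. This completes \eqref{FG}.

\textit{Step 3. The order parameter.} Identify $\R^2$ with $\C$, and define
\[
\rho(\hat x)=\min\Big\{1,\Big(\frac1\eps\min_i|\hat x-y_i|-1\Big)_+\Big\},\qquad u=e^{\imath\ell g}\,\rho\prod_{i=1}^M\left(\frac{\hat x-y_i}{|\hat x-y_i|}\right)^{d_i}.
\]
The function $\rho$ is $\eps^{-1}$-Lipschitz and vanishes on every $B_\eps(y_i)$. So $u$ is the product of $e^{\imath\ell g}$ and a Lipschitz function, $u\in H^1(\Omega;\C)$, and $|u|=\rho$. Where $\rho>0$ we have $\xi(\cdot-y_i)=\xi_\eps(\cdot-y_i)$ for all $i$, and therefore
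\[
p(u)=\rho\Big(\ell\hat\nabla g+\sum_{i=1}^Md_i\,\xi(\cdot-y_i)\Big)=\ell\rho F.
\]
Finally, $e_\eps(\rho)\le\eps^{-2}$, and $e_\eps(\rho)=0$ a.e.\ outside the discs $B_{2\eps}(y_i)$. Whether or not these discs overlap, $E_\eps(\rho)\le4\pi M\le C(\ell m+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{recovery} completed}

\begin{proof}
Take $v_k$ from Proposition \ref{density}, and let $k=k(\eps)\to\infty$ so slowly that $\eps\|\cl v_k\|_2\to0$. For $0\le n<N$ let
\[
f_n=\frac1s\int_{ns}^{(n+1)s}v_k(\cdot,x_3)\,dx_3.
\]
The operator that averages in $x_3$ over the intervals $(ns,(n+1)s)$ commutes with $\cl$ and is a contraction on $L^1(D)$ and $L^2(D)$. As $s\to0$, it converges strongly to the identity. Consequently
\[
\|[f_n]-v\|_2\to0,\qquad\|[\cl f_n]\|_1\le|\cl v|(D),\qquad\eps\|[\cl f_n]\|_2\to0.
\]
Apply Lemma \ref{layer} to each $f_n$ to obtain $u_n^\eps$, $F_n$ and $G_n$, and put $F^\eps=[F_n]$, $G^\eps=[G_n]$. Summing \eqref{FG} and \eqref{uF} over the layers gives $W^\eps\le C\ell$, $\|G^\eps-v\|_2\to0$, and
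\[
\|F^\eps-G^\eps\|_2^2+\sqrt\ell\,\|F^\eps-G^\eps\|_{L^2(0,L;H^{-2}(\Omega))}^2\le(1+C\ell^{-1/2})\,|\cl v|(D).
\]
Thus $F^\eps-G^\eps$ is bounded in $L^2$ and tends to zero in distributions. It follows that $F^\eps\rightharpoonup v$ in $L^2$ and $\limsup\|F^\eps-v\|_2^2\le|\cl v|(D)$.

It remains to pass from $F^\eps$ to $v^\eps=\rho^\eps F^\eps$. By \eqref{rho} and $0\le\rho^\eps\le1$, we have $\rho^\eps\psi\to\psi$ in $L^2$ for every $\psi\in L^2(D;\R^2)$. Hence $v^\eps\rightharpoonup v$, and
\[
\|v^\eps-v\|_2\le\|\rho^\eps(F^\eps-v)\|_2+\|(\rho^\eps-1)v\|_2\le\|F^\eps-v\|_2+o(1).\qedhere
\]
\end{proof}

\section{Construction of the magnetic potential}

For $\vec A\in K_0$ we take, as in \cite{Pe},
\begin{equation}\label{Aeps}
\vec A^\eps=h_{ex}\vec a+\ell\,(\vec A-h_0\vec a).
\end{equation}
This field belongs to $K$ and does not depend on $s$. The sequence in \eqref{cA} is constant, so \eqref{cA} holds, and
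\begin{equation}\label{magnetic}
\ell^{-2}\|\nabla\times\vec A^\eps-h_{ex}\vec e_3\|_{L^2(\R^3)}^2=\|\nabla\times\vec A-h_0\vec e_3\|_{L^2(\R^3)}^2.
\end{equation}
Since $h_{ex}/\ell\to h_0$, we also have $\vec A^\eps/\ell\to\vec A$ in $H^1(D;\R^3)$.

\section{Proof of Theorem 1 completed}

\begin{proof}[Proof of the upper bound]
Let $(v,\vec A)\in V\times K_0$. Take $u_0^\eps,\dots,u_{N-1}^\eps$ from Theorem \ref{recovery}, set $u_N^\eps\equiv1$, and define $\vec A^\eps$ by \eqref{Aeps}. We have just checked \eqref{cA}. Theorem \ref{jacobian} gives \eqref{cj} and \eqref{cJ} for the whole sequence.

By Lemma \ref{trace}, $b^\eps\to\hat A$ in $L^2$. So \eqref{defect} and Theorem \ref{recovery} give
\[
\limsup\|v^\eps-b^\eps\|_2^2\le\|v-\hat A\|_2^2+|\cl v|(D).
\]
Moreover $W^\eps\le C\ell=o(\ell^2)$. Since $|u_n^\eps|\le1$, Lemma \ref{trace} and \eqref{h} yield
\[
T^\eps\le\frac{2|D|}{\lambda^2s^2}+\frac s2\int_\Omega|\hat A_N^\eps|^2d\hat x\le\frac C{s^2}+Cs\ell^2=o(\ell^2).
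\]
This is the only use of \eqref{h}. Inserting these estimates and \eqref{magnetic} in \eqref{splitting} proves \eqref{upper}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{density}}

Extend $v$ by zero to $\Omega\times\R$. Then
\begin{equation}\label{dual}
\left|\int v\cdot\hat\nabla^\perp\varphi\,dx\right|\le|\cl v|(D)\sup|\varphi|\qquad\text{for all }\varphi\in C_c^\infty(\Omega\times\R).
\end{equation}
Indeed, we may multiply $\varphi$ by cutoff functions of $x_3$ that increase to $\chi_{(0,L)}$, and these commute with $\hat\nabla^\perp$.

Let $\Phi_t$ be the flow of a smooth, compactly supported vector field on $\R^2$ that points strictly into $\Omega$ along $\partial\Omega$. For $t>0$ the open set $U_t=\Phi_t^{-1}(\Omega)$ contains $\overline\Omega$. On $U_t\times\R$ define the pullback
\[
v^{(t)}(\hat x,x_3)=D\Phi_t(\hat x)^T\,v(\Phi_t(\hat x),x_3).
\]
Then $v^{(t)}\to v$ in $L^2(D;\R^2)$ as $t\to0$. This is clear for $v\in C_c(D;\R^2)$, and it extends to all $v$ because the operators $v\mapsto v^{(t)}$, $0<t\le1$, are uniformly bounded on $L^2(D;\R^2)$.

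For a $2\times2$ matrix $P$ and $y,z\in\R^2$ we have $(P^Ty)\cdot(P^Tz)^\perp=(\det P)\,y\cdot z^\perp$. Since $\det D\Phi_t>0$, a change of variables gives, for $\varphi\in C_c^\infty(U_t\times\R)$,
\[
\int v^{(t)}\cdot\hat\nabla^\perp\varphi\,dx=\int v\cdot\hat\nabla^\perp\psi\,dx,\qquad\psi(\hat x,x_3)=\varphi(\Phi_t^{-1}(\hat x),x_3).
\]
By \eqref{dual}, $|\cl v^{(t)}|(U_t\times\R)\le|\cl v|(D)$.

Now take $t=1/k$. Let $v_k$ be a standard mollification of $v^{(t)}$ in $\R^3$, with radius less than $\dist(\overline\Omega,\partial U_t)$ and so small that $\|v_k-v^{(t)}\|_2\le1/k$. Then $v_k\in C^\infty(\overline D;\R^2)$ and $v_k\to v$ in $L^2$. Mollification commutes with $\cl$ and does not increase mass, so $\|\cl v_k\|_1\le|\cl v|(D)$.\qed

\end{document}
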